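\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\def\order#1{\mathcal{O}\left(#1\right)}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Shock Wave Far from an Explosion: The Landau-Whitham Law in a Viscous Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overpressure layer of a spherical blast is expected to thicken as the square root of the logarithm of its radius. We prove this law from the Navier-Stokes-Fourier equations for an explosion of arbitrary strength, with estimates uniform in the viscosity. We show that its coefficient is positive and find the distance at which diffusion puts an end to it.
\end{abstract}

\maketitle

\section{Introduction}

Films of the explosion in Beirut on August 4, 2020 show a faint layer of compressed air running ahead of a white condensation cloud. Czarnecki et al.~\cite{Beirut} measured its thickness $\ell$ and compared it with the prediction
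\begin{equation}
\ell\propto\sqrt{\ln R},
\label{LW}
\end{equation}
where $R$ is the distance from the explosion in units of a fixed length.

A blast passes through three stages. It is at first strong and follows Taylor's similarity law~\cite{Taylor}. It then becomes weak, and Eq.~\eqref{LW} should apply. Eventually viscosity and heat conduction blur its front. In this paper we determine the second stage and the onset of the third without solving the first.

Equation~\eqref{LW} is due to Landau~\cite{Landau}, Bethe et al.~\cite{Bethe}, and Whitham~\cite{Whitham}. The derivation in Ref.~\onlinecite{Beirut} starts at a matching radius where the wave is taken to be weak, outgoing, and monotone near its trailing edge. It then keeps the linear amplitude law along each ray. The errors of these steps are not estimated.

The closest rigorous result is that of Ginsberg and Rodnianski~\cite{GR}. They proved the law for inviscid, isentropic potential flow that starts, at a late time, close to a weak N-wave with two shocks already in place. They need no symmetry, but they leave open whether a general disturbance ever reaches such a state. Recent work on smooth data~\cite{KWYY,ASY} concerns classical solutions and their breakdown. The diffusive stage has been studied in a model, the generalized Burgers equation, by matched asymptotics and numerically~\cite{CS,HC}.

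Here we work with the full equations of a viscous, heat-conducting ideal gas in spherical symmetry. The explosion may be arbitrarily strong, and nothing is assumed about the number of shocks or the size of the later flow. We obtain one formula for the far field that is valid through the onset of diffusion. It gives
\begin{equation}
\ell^2\simeq(\gamma+1)A\ln R,\qquad A=\frac{R\,I_+}{\rho_0c_0},
\label{main}
\end{equation}
where $\gamma$ is the adiabatic index, $\rho_0$ and $c_0$ are the ambient density and sound speed, and $I_+$ is the time integral of the overpressure in the layer. The coefficient $A$ lies between two positive constants independent of the viscosity $\nu$. The law holds for $\nu R\ll\ln R$, in the sense made precise in Sec.~\ref{sec:width}, and it fails for $\nu R\sim\ln R$.

The difficulty is that no pointwise bound on the flow, uniform in $\nu$, is available. We use instead a maximum principle that holds for all states of the gas. Several older ideas enter. The exponential weight and the variational formula come from the theory of the Burgers equation~\cite{Hopf}. For that equation, one entropy is known to control the potential~\cite{DOW}. Sums of a linear function and an entropy also appear in the relative entropy theory of shocks~\cite{LV}. Our proof that $A>0$ adapts the moment method of Sideris~\cite{Sideris}.

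Section~\ref{theory} contains the theorem and its proof. Section~\ref{video} describes what it implies for the Beirut footage, and Sec.~\ref{pedagogy} suggests uses in teaching.

\section{Theory of a viscous spherical blast}
\label{theory}

\subsection{Governing equations and the result}

We use units in which $\rho_0$, $c_0$, and the ambient temperature equal one. The pressure is $p=\rho\theta/\gamma$, where $\theta$ is the temperature and $\gamma>1$. With $u$ the radial velocity, put
\[
v=1/\rho,\qquad p'=p-1/\gamma,\qquad
\sigma=\ln v+\gamma^{-1}\ln(\gamma p),\qquad d=u_r+2u/r .
\]
Thus $\sigma$ is the entropy in units of $c_p$. The shear and bulk viscosities $\mu,\zeta$ are fixed positive multiples of the constant $\nu=4\mu/3+\zeta<1$. The heat conductivity is $\kappa=\nu\chi\theta/(\gamma-1)$, with fixed $\chi>0$. We abbreviate
\[
\beta=(\gamma+1)/2,\qquad \alpha=[1+(\gamma-1)\chi]/2 .
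\]

The gas surrounds a rigid insulated core of any radius $r_c>0$, on which $u=\theta_r=0$. The explosion is a sudden heating. At $t=0$ we have $\rho=1$ and $u=0$, while $\theta-1\ge0$ is smooth, nonzero, compatible with the wall condition, and of bounded support. It is independent of $\nu$ and may be arbitrarily large.

Label each particle by its initial radius $x$. A dot denotes the time derivative at fixed $x$, and a subscript $t$ the one at fixed $r$. With $\lambda=r^2/x^2$ we have $x_r=\rho\lambda$, $d=\dot v/v$, and
\begin{equation}
x^2\dot v=(r^2u)_x,\qquad
\dot u=-\lambda(p'-\nu d)_x,\qquad
x^2\dot\sigma=(r^2j)_x+\varpi .
\label{NS}
\end{equation}
Here $j=\nu\chi\theta_r$, the entropy production is $\varpi=x^2v[(\gamma-1)\D+\nu\chi\theta_r^2]/\theta$, and $\D\ge\zeta d^2$ is the viscous heating.

We describe the wave by the scaled pressure impulse $I$ and by two potentials,
\begin{equation}
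I=x\int_0^tp'\,dt,\qquad
F^\pm=\pm x\Phi+\int_x^\infty x'\tilde p\,dx' ,
\label{defF}
\end{equation}
where $\Phi=\int_r^\infty\rho u\,dr'$ and $\tilde p=1-v+\sigma$ is the linearized overpressure. In linear acoustics $F\equiv F^+$ is outgoing, $F^-$ is incoming, and $I=(F^+-F^-)/2$.

Let $A_m(t)=F(R_m,t)/2$ be the record of the wave at a matching radius $x=R_m$, with $A_m=0$ for $t<0$. We observe the wave at time $t=R$, at $x=R+\Delta$. Define
\begin{equation}
W(\Delta)=\max_{t'\le\ln R}\left[A_m(t')-\frac{(\Delta+t')^2}{(\gamma+1)\ln R}\right],
\qquad X=\sqrt{\ln R},\qquad R_\nu=\frac1{\nu\ln^2\nu}.
\label{defW}
\end{equation}
Let $\mathcal G$ be the normalized Gaussian of variance $2\alpha\nu R$. Our aim is the following statement.

\medskip\noindent\textbf{Theorem.} {\it
The flow exists for all times, and there are constants $0<A_-\le A_+$ with the following property. Fix $\eta>0$, $M\ge1$, and a smooth function $\psi$ of compact support. For every sufficiently large $R_m$ there are $R_*$ and $\nu_*>0$ such that, whenever $\nu\le\nu_*$, $R\ge R_*$, and $\nu R\le M\ln R$,
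\begin{gather}
A_-\le\max_{t'\le T}A_m(t')\le A_+\qquad\text{for }2R_m\le T\le R_\nu,
\label{Ta}\\
\left|\tfrac12F(R+\Delta,R)-W(\Delta)\right|\le\eta\qquad\text{for }|\Delta|\le MX,\text{ if }R\le R_\nu,
\label{Tb}\\
\left|\int\big[I(R+\Delta,R)-(\mathcal G*W)(\Delta)\big]\,\psi(\Delta/X)\,\frac{d\Delta}{X}\right|\le\eta .
\label{Tc}
\end{gather}}

Below, $c$ and $C$ are positive constants that depend on the gas and the initial state. Except in Sec.~\ref{sec:exist}, they do not depend on $\nu$, $t$, $R$, or $R_m$. Far-field estimates are meant for $x\ge x_*$, a large constant beyond the heated region.

\subsection{What the energy controls}

The available energy per unit mass is
\[
\bar e=\frac{u^2}2+\frac{\theta-1-\ln\theta}{\gamma(\gamma-1)}+\frac{v-1-\ln v}\gamma .
\]
Put $e=\rho\bar e$ and $H=\int_r^\infty r'^2e\,dr'$. Outside any neighborhood of the ambient state, $e$ has a positive lower bound. Equations~\eqref{NS} give
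\begin{equation}
H_t=r^2\big[u(e+p')-\nu\,\partial_rb_2\big]+\order{\nu ru^2}-\int_x^\infty\frac{\varpi\,dx'}{\gamma-1},
\qquad b_2=\frac{u^2}2+\frac{\chi(\theta-1)^2}{2(\gamma-1)} .
\label{Ht}
\end{equation}
Evaluating this at the wall, we find
\begin{equation}
H\le C,\qquad \iint\varpi\,dx\,dt\le C,\qquad
\iint x^2\,\frac{\nu^2d^2+j^2}{p}\,dx\,dt\le C\nu .
\label{energy}
\end{equation}
Since $\varpi$ controls $(\sqrt\theta)_r$ and $r\ge r_c$, the Cauchy-Schwarz inequality also gives
\begin{equation}
\nu\int_0^T\max\theta\,dt\le C(1+\nu T).
\label{hot}
\end{equation}

The size of the disturbance, $U=|u|+|v-1|+|\ln v|+|\theta-1|+|\sigma|$, is at most $C(\sqrt{\bar e}+\bar e)$. Therefore
\begin{equation}
\int_x^{x+l}x'U\,dx'\le C(\sqrt l+1/x).
\label{window}
\end{equation}
In the same way, $V\equiv(r^3-x^3)/3=\int_{r_c}^xx'^2(v-1)\,dx'$ is $\order{x^{3/2}}$. With $S=\int_x^\infty\sigma\,dx'$, we obtain
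\begin{equation}
|r-x|+|\Phi|+|S|\le Cx^{-1/2},\qquad \lambda=1+\order{x^{-3/2}} .
\label{small}
\end{equation}
Differentiating $S$ and $\Phi=\int_x^\infty(u/\lambda)\,dx'$ yields
\begin{equation}
\dot\Phi=p'-\nu d+\order{x^{-3}},\qquad
\dot S=-\lambda j+\order{h/x},\qquad
h\equiv\int_x^\infty\Big(|j|+\frac\varpi{x'}\Big)dx' .
\label{PhiS}
\end{equation}
The first remainder is $-2\int_x^\infty u^2/(\lambda r)\,dx'$.

We also need the nonlinear part of the pressure,
\[
Q=p'-\tilde p=(e^{\gamma\sigma}v^{-\gamma}-1)/\gamma+v-1-\sigma .
\]
It is nonnegative and convex in $(\tilde p,\sigma)$, with quadratic part $\frac\gamma2\tilde p^2+\frac12(\tilde p-\sigma)^2$. For all states, $p\le C(1+Q)$ and $Q=p'(1-v)+(\gamma-1)(\bar e-u^2/2)$.

Let $\varphi(x)\ge0$ be a cutoff that equals one on $[Y,2Y]$ and varies on the scale $Y$. Because $\dot V=r^2u$,
\[
\frac d{dt}\int\varphi\,\Phi V_x\,dx=\int\varphi x^2\big[(v-1)\dot\Phi+u^2\big]dx-\int\varphi'\Phi r^2u\,dx .
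\]
The integral on the left is $\order Y$ and the last one is $\order1$. Insert Eq.~\eqref{PhiS}, and note that $(v-1)d$ is the time derivative of $v-1-\ln v$. This bounds the integral of $\varphi x^2p'(1-v)$, and so gives the first of the estimates
\begin{equation}
\int_0^T\!\!\int_Y^{2Y}x^2Q\,dx\,dt\le C(T+Y),\qquad
\int_0^Th(Y,t)\,dt\le\frac CY+C\sqrt{\frac{\nu(1+T)}Y}.
\label{Qh}
\end{equation}
Summing the first over octaves gives $\int_0^T\!\int_Y^\infty p\,x^{-2}\,dx\,dt\le C(1+T)/Y$. The second then follows from Eq.~\eqref{energy} by Cauchy-Schwarz.

\subsection{The flow exists for all times}
\label{sec:exist}

Global existence is known for constant conductivity~\cite{KS,Jiang}, and for ours in planar flow~\cite{LSX}. Local solvability in $H^1$ is standard, so we give only the bounds needed to continue the solution. In this subsection constants may depend on $\nu$ and on the time interval. Norms are those of $L^2(r^2dr)$. We use $\|\nabla u\|=\|d\|$, $|\nabla u|\le C\max|d|$, and $\max|g|\le C\|g_r\|$ for $g$ vanishing at infinity.

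Equation~\eqref{PhiS}, which holds down to the wall, gives $\nu\ln v=\int_0^tp\,dt+\order1$. Hence $v\ge c$. Then $p\le C\theta$, and Eq.~\eqref{hot} gives $v\le C$. In the temperature equation,
\[
\rho\dot\theta/[\gamma(\gamma-1)]=\D-pd+\dv(\kappa\nabla\theta),
\]
we have $\D-pd\ge-C\theta^2$, so $\theta\ge c$ by the minimum principle. Since $\|p'\|^2\le C\max\theta$, the kinetic energy balance gives $\int\|d\|^2dt\le C$.

The stress $P=p'-\nu d$ obeys
\[
\dot P=\nu\dv(v\nabla P)+(\gamma-1)\dv(\kappa\nabla\theta)+\order{|\nabla u|^2+\theta|d|},
\]
with $P_r=0$ at the wall. Multiply this by $P$, and the temperature equation by $\theta^2-1$. For $Z=\|P\|^2+C\int\rho(\theta-1)^2(\theta+2)r^2dr$ the result is
\[
dZ/dt+c\|P_r\|^2+c\|(\theta^2)_r\|^2\le C(1+\|d\|^2)(1+Z).
\]
By Gronwall's inequality $\|d\|$ is bounded, and $\max|d|$ and $\max\theta^2$ are square integrable in time. So is $\|\D-pd\|$. Multiplying the temperature equation by $\theta\dot\theta$ now bounds $\|(\theta^2)_r\|$, and with it $\max\theta$. Finally, the time derivative of $\nu(\ln v)_x$ is $p_x-P_x$, which bounds $\|v_r\|$. The solution therefore continues indefinitely.

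The energy balance with weight $\min(e^r,N)$, $N\to\infty$, shows that the disturbance decays exponentially in the mean square. Thus the integrals in Eq.~\eqref{defF} converge, and $F^\pm\to0$ as $x\to\infty$.

\subsection{Outgoing and incoming waves}

From Eqs.~\eqref{NS}, \eqref{small}, and \eqref{PhiS},
\begin{align}
F^\pm_x&=\pm\Phi-x(\tilde p\pm u/\lambda),
\label{Fx}\\
\dot F^\pm&=\pm x(p'-\nu d)+x\lambda(u-j)-\Phi+\order{x^{-2}+h}.
\label{Fdot}
\end{align}
In the second line we used $\int_x^\infty\lambda u\,dx'=\Phi+\order{x^{-2}}$. The linear inviscid terms cancel in the combination
\begin{equation}
\dot F^\pm\pm F^\pm_x=\pm x(Q-\nu d)-x\lambda j+\order{x^{-1/2}U+x^{-2}+h}.
\label{transport}
\end{equation}
Equations~\eqref{window} and \eqref{Fx} also give
\begin{equation}
|F^\pm(x+l,t)-F^\pm(x,t)|\le C(\sqrt l+1/x).
\label{modulus}
\end{equation}

\subsection{Rays and a lower bound}

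Consider a ray $d\bar x/dt=1+\omega/\bar x$, with constant $|\omega|\le2$, running from $(x_0,t_0)$ to $(x_1,t_1)$. We claim that
\begin{equation}
F(x_1,t_1)\ge F(x_0,t_0)-\frac{\omega^2}\beta\ln\frac{x_1}{x_0}-\mathcal E,
\qquad \mathcal E=C\Big[x_0^{-1/4}+x_0^{1/4}\sqrt{\nu(1+t_1)}\Big].
\label{ray}
\end{equation}

Put $\hat F=F-\omega(\Phi+S/\beta)$. Within unit distance of the ray, Eqs.~\eqref{PhiS}, \eqref{Fx}, and \eqref{transport} give
\[
\dot{\hat F}+\Big(1+\frac\omega{\bar x}\Big)\hat F_x
=(x-\omega)Q-\omega\Big(2\tilde p-\frac\sigma\beta\Big)
+\order{x^{-1/2}U+x^{-3/2}+h+x\nu|d|+x|j|}.
\]
The explicit terms form a convex function of $(\tilde p,\sigma)$. Its critical point is $(\omega/\beta x,0)+\order{x^{-2}}$. Its minimum over all states is therefore $-\omega^2/(\beta x)+\order{x^{-2}}$.

Average over $\bar x\le x\le\bar x+l$ with $l=x_0^{-1/2}$, and integrate in time. By Eq.~\eqref{window} the first two remainders contribute $\order{x_0^{-1/4}}$. The third is covered by Eq.~\eqref{Qh}. By Eqs.~\eqref{energy} and \eqref{Qh}, the last two contribute at most
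\[
Cl^{-1}\Big(\nu\iint p\,dx\,dt\Big)^{1/2}\le C\sqrt{\nu(1+t_1)/l},
\]
where the integral is over the moving window. At the two ends, the average of $\hat F$ differs from $F$ by $\order{x_0^{-1/4}}$, by Eqs.~\eqref{small} and \eqref{modulus}. This proves Eq.~\eqref{ray}.

The same averaging applies to $F^-$ along an incoming line, which starts where $F^-=0$. Since $Q\ge0$, it gives $F^-(x_0,t_1)\le\mathcal E$. As $F=F^-+2x\Phi$,
\begin{equation}
F(x_0,t)\le C\sqrt{x_0}\qquad(t\le R_\nu).
\label{crude}
\end{equation}

\subsection{An inequality valid for every state of the gas}

For the upper bound we add to $F$ a large multiple of the energy ahead, $KH/r$. This changes $F$ very little at large $r$, but it makes large disturbances harmless. The corresponding density $n$, flux $q$ in the frame of sound, and viscous potential $b$ are
\begin{gather*}
n=f+Ke,\qquad q=q_f+Kq_e,\qquad b=u+\chi(\theta-1)+Kb_2,\\
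f=\rho(u+\tilde p),\qquad q_f=(u-1)f+u+p',\qquad q_e=(u-1)e+up' .
\end{gather*}
Let $\N=e(1+b_2)$. We show that for every $\epsilon>0$ there are positive $B,K,a_0,c_1$, with $B/K$ as small as we wish, such that
\begin{equation}
q-B(b-\alpha a)(n-a)\le(\beta/4+\epsilon)a^2-c_1\N
\label{key}
\end{equation}
for all $\rho>0$, $\theta>0$, $u$, and $|a|\le a_0$. The constants are chosen in the order $B$, $L$, $K$, $a_0$, where $L$ is auxiliary.

Near the ambient state use the variables $u$ and $z=(p'-u,\sigma)$. Taylor expansion gives
\begin{align*}
q_f&=\beta u^2+\order{U|z|+U^3},\\
q_e&=-\frac{(p'-u)^2}2-\frac{\sigma^2}{2(\gamma-1)}+\frac23\beta u^3+\order{U^2|z|+U^4}.
\end{align*}
Away from it, $1+|f|+|p'|\le Ce$. Thus, for all states,
\begin{equation}
q_f\le Ce(1+|u|),\qquad q_e\le C|u|e-ce_*,\qquad e_*\equiv(e-Cu^2)_+ ,
\label{qe}
\end{equation}
where the subscript $+$ denotes the positive part.

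First let $KU\le L$. Put $\xi=Ku$ and $n_0=u(2+\xi)$. Both $n-n_0$ and $b-\alpha n_0$ are bounded in size by $C_L(|z|+U/K)$, with $C_L$ depending on $L$. The left side of Eq.~\eqref{key} is then at most
\begin{equation}
\beta u^2\big(1+\tfrac23\xi\big)-\tfrac B4(n_0-a)^2-cK|z|^2+BC_L\big(U|z|+U^2/K\big).
\label{near}
\end{equation}
There are $B\ge1$ and $c_2>0$, independent of $L$ and $K$, for which
\[
\beta u^2\big(1+\tfrac23\xi\big)+c_2u^2\le(\beta/4+\epsilon)a^2+\tfrac B4(n_0-a)^2 .
\]
Indeed, for $|\xi|\le\xi_0$ small the left side is at most $(\beta/4+\epsilon/2)n_0^2$, and Young's inequality applies. For $\xi\le-7/4$ it is negative. For the remaining $\xi$ it is at most $Cn_0^2$, and $|n_0|\ge\xi_0/(4K)\ge2|a|$ if $a_0=\xi_0/(8K)$. For large $K$, the last term of Eq.~\eqref{near} is less than half of $c_2u^2+cK|z|^2$. This proves Eq.~\eqref{key} for these states.

For all other states, $K\sqrt e\ge cL$. Since $|f|\le C(\sqrt e+e)$, for large $L$ and $K$ we have
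\[
Ke/2\le n-a\le2Ke,\qquad b-\alpha a\ge Kb_2/2-C/K .
\]
By Eq.~\eqref{qe}, the left side of Eq.~\eqref{key} is at most
\[
CK|u|e+CBe-cKe_*-\tfrac14BK^2b_2e .
\]
Now $e\le e_*+Cu^2$ and $e\le e_*+C|u|\sqrt e$. Together with $K\sqrt e\ge cL$, these give
\[
CK|u|e+(CB+1)e\le\big(\tfrac c2K+C'B\big)e_*+C'B\big(K^{-1}+L^{-1}\big)K^2b_2e .
\]
Taking $L$ and then $K$ large leaves at most $-\N$, and Eq.~\eqref{key} is proved.

\subsection{A maximum principle and an upper bound}
\label{sec:max}

Let $w$ and $g$ be functions on $x\ge R_m$, $0\le t\le T\le R_\nu$. Suppose that $w<0$ at $t=0$, at $x=R_m$, and for large $r$, and that
\begin{gather}
w_t+(1+g)w_r+\frac{\nu r}Bg_r\le0,
\label{sub}\\
g\ge-\tfrac12,\qquad\max(-g,\,gw_r)\le C(re+1/r).
\label{side}
\end{gather}
Then, for given $\eta,l>0$ and small $\nu$, {\it $w$ cannot exceed $\eta$ throughout an interval of length $l$ in $r\le3R_\nu$.}

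To see this, put $y=Bw/(\nu r)$, so that $y_t+(1+g)(y_r+y/r)+g_r\le0$. Let $\Psi(y)=e^y-1-y$ for $y>0$ and $\Psi=0$ otherwise. Multiply by $\Psi'$ and integrate by parts. Since $\Psi''-\Psi'=1$ for $y>0$,
\[
\frac d{dt}\int\Psi\,dr\le\int_{y>0}\Big\{\frac B{\nu r}\,gw_r-\big[g+(1+g)\Psi'\big]\frac yr\Big\}dr\le\frac C\nu .
\]
In the last step, the square bracket is nonnegative for $y\ge1$ and at least $g$ for $y<1$. Equations~\eqref{side} and \eqref{energy} bound what remains. Hence $\int\Psi\,dr\le C/\nu^2$. An interval of the stated kind would have $y\ge c\eta\ln^2\nu$, which contradicts this bound.

We apply the principle to
\[
w=F+\frac{KH}r-\phi,\qquad g=\frac Br(\tilde b+\alpha\phi_r),\qquad
\tilde b=xu+x\lambda\chi(\theta-1)+Krb_2 ,
\]
where $\phi$ is a barrier with $|\phi_r|\le2$ and $|\phi_{rr}|\le C$. Constants may now depend on $\epsilon$. Write $m=\sqrt\N+\N$, and note that $(1+e)(\sqrt{b_2}+b_2)\le Cm$ and $\rho\le C(1+e)$. We have $F_r=\rho\lambda F_x$ and $F_t+F_r=\dot F+(1-u)F_r$. With $a=-\phi_r/r$, Eqs.~\eqref{Ht}, \eqref{Fx}, and \eqref{Fdot} give
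\begin{align*}
w_r&=-r(n-a)+\order{r^{-1/2}(1+e)},\\
g&=B(b-\alpha a)+\order{r^{-3/2}\sqrt{b_2}},\\
w_t+w_r&\le rq-\nu\,\partial_r\tilde b-\phi_t-\phi_r+C\big[(r^{-1/2}+\nu)m+r^{-2}+h\big].
\end{align*}
In the last line $\Phi$ enters only through $\Phi[(1-u)\rho\lambda-1]$, which is part of the remainder.

The term $\nu\,\partial_r\tilde b$ cancels in Eq.~\eqref{sub}. By Eq.~\eqref{key}, the left side of Eq.~\eqref{sub} is at most
\[
(\beta/4+\epsilon)\phi_r^2/r-\phi_t-\phi_r-c_1r\N+C\big[(r^{-1/2}+\nu)m+r^{-3/2}+\nu+h\big].
\]
For large $r$ the term with $m$ is at most $c_1r\N+C(r^{-2}+\nu)$. Thus Eq.~\eqref{sub} holds if
\begin{equation}
\phi_t+\phi_r\ge(\beta/4+\epsilon)\phi_r^2/r+C\big[r^{-3/2}+\nu+h(R_m,t)\big].
\label{barrier}
\end{equation}
Conditions~\eqref{side} hold as well. For all states $g\ge-C_0B/K-C/r$, with $C_0$ independent of $K$. Near the ambient state, $g$ and $w_r/r$ are $\order{\sqrt e+1/r}$. Away from it, $-Cre\le w_r<0$.

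Let $\Theta(\Delta,s)$ have first derivatives bounded by one and bounded second derivatives, and let $\Theta_s\ge(\beta/4+\epsilon)\Theta_\Delta^2$. Then Eq.~\eqref{barrier} is satisfied by
\[
\phi=\Theta(r-t,\ln r)+\eta+C'\Big[\nu t-r^{-1/2}+\int_0^th(R_m,t')\,dt'\Big].
\]
By Eq.~\eqref{Qh}, the last term is smaller in size than $\eta/4$ when $R_m$ is large and $\nu$ is small. By Eqs.~\eqref{small} and \eqref{modulus}, $w$ varies by at most $C(\sqrt l+R_m^{-1/4})$ over a length $l\le1$. So, whenever the boundary conditions on $w$ hold,
\begin{equation}
F\le\Theta(r-t,\ln r)+4\eta\qquad(x\ge R_m,\ r\le2R_\nu,\ t\le T).
\label{upper}
\end{equation}

We use this twice. First take $\epsilon=\eta=1$, one fixed matching radius, and for $\Theta$ the constant in Eq.~\eqref{crude}. This gives $F\le2A_+$ beyond that radius, for a constant $A_+$ that is now fixed. It proves the upper bound in Eq.~\eqref{Ta}.

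Next take $\epsilon$ small, a larger $R_m$, $T=R$, and
\[
\Theta=\max\Big\{-M^2,\ \max_{t'\le R}\Big[2A_m(t')-\frac{(\Delta+t')^2}{(\beta+4\epsilon)(s+s_0)}\Big]\Big\}.
\]
This function satisfies $\Theta_s=(\beta/4+\epsilon)\Theta_\Delta^2$ almost everywhere. Where it exceeds $-M^2$, the subtracted fraction is at most $M^2+2A_+$ at the maximum. Its derivatives are therefore small if the constant $s_0$ is large. Smoothing on the unit scale changes it little and preserves the required inequality, by convexity. The boundary conditions hold for $s_0\gg R_m^2/\eta$: choose $t'=t$ at $x=R_m$, and $t'=-\Delta$ at $t=0$ or for large $r$.

For $|\Delta|\le MX$, the choice $t'=0$ shows that $2W\ge-M^2$. Only $|t'|=\order X$ then matters in either maximum. Hence $\Theta-2W$ is as small as we please when $\epsilon$ is small and $\ln R\gg s_0$. After renaming $\eta$, Eq.~\eqref{upper} is the upper half of Eq.~\eqref{Tb}.

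For the lower half, let $t'$ be a maximizer in Eq.~\eqref{defW}. If $t'\ge0$, join $(R_m,t')$ to $(R+\Delta,R)$ by a ray. Its parameter is fixed by
\[
\omega\ln\frac{R+\Delta+\omega}{R_m+\omega}=\Delta+t'-R_m .
\]
The logarithmic term of Eq.~\eqref{ray} is then $(\Delta+t')^2/(\beta\ln R)+o(1)$ as $R\to\infty$, as required. If $t'<0$, then $W\le0$. For $\Delta\ge R_m$ we use the ray with $\omega=0$ starting at $t=0$. For $\Delta<R_m$ we may replace $t'$ by zero, at a cost of at most $R_m^2/\ln R$. This completes the proof of Eq.~\eqref{Tb}.

Rays from $(R_m,0)$ reach all $|\Delta|\le\ln R$. Using Eq.~\eqref{modulus} beyond that range, we also obtain
\begin{equation}
|F(R+\Delta,R)|\le C(1+\Delta^2/X^2)\qquad(|\Delta|\le2\ln^2R,\ R_*\le R\le R_\nu).
\label{tails}
\end{equation}
The same bound holds for $W$.

\subsection{The pulse has positive strength}

We now prove the lower bound in Eq.~\eqref{Ta}. In this subsection $o(1)$ refers to $\nu\to0$ on a fixed time interval $[0,T]$.

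We first locate the front. Apply the maximum principle on $x\ge x_*$ with
\[
w=H-\eta-c_3(t+\ln r+C_1-r)_+,\qquad g=1/r+Brb_2 .
\]
By Eqs.~\eqref{Ht} and \eqref{qe}, the left side of Eq.~\eqref{sub} is at most
\[
Cr^2|u|e-re-Br^3b_2e+(C\nu+Bc_3)rb_2 .
\]
Since $b_2\le C\N$, this is nonpositive for large $B$ and small $c_3$ and $\nu$. Conditions~\eqref{side} hold for the same reason, and a large $C_1$ ensures the boundary conditions. As $H$ decreases with $r$ and $\eta$ is arbitrary,
\begin{equation}
H=o(1)\qquad\text{for }r\ge r_f(t)\equiv t+2\ln(1+t)+C .
\label{front}
\end{equation}

For small $k>0$ introduce the weight
\[
\Omega(r)=\big[r_c\cosh k(r-r_c)+k^{-1}\sinh k(r-r_c)\big]/r .
\]
It satisfies $(r^2\Omega')'=k^2r^2\Omega$, $\Omega(r_c)=1$, and $\Omega'(r_c)=0$. It follows that $0\le\Omega'\le k\Omega$ and $\Omega''\ge0$. Since $\Omega\le Ce^{kr}/(1+kr)$ and $(1+t)^{2k}\le1+2kt$, we have $e^{-kt}\Omega\le C$ for $r\le r_f(t)$, uniformly in $k$. Consider the moment
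\[
\mathcal M=e^{-kt}\int\big[\Omega(\rho-1)+k^{-1}\Omega'\rho u\big]r^2dr .
\]
We cut off all integrals smoothly beyond $r_f(T)+2$. By Eqs.~\eqref{energy}, \eqref{hot}, \eqref{Qh}, and \eqref{front}, the cutoff and the region $r>r_f(t)$ contribute $o(1)$ after integration in time. Mass and momentum conservation give
\[
\frac{d\mathcal M}{dt}=ke^{-kt}\int\big[k^{-2}\Omega''\rho u^2+\Omega(p'-\rho+1-\nu d)\big]r^2dr
\ge ke^{-kt}\int\Omega(\rho\sigma-\nu d)\,r^2dr ,
\]
because $p'-\rho+1=\rho\sigma+(\gamma-1)(e-\rho u^2/2)$.

Let $\mathcal B$ be the set where $\rho<1/2$ or $x<x_*$. By Eq.~\eqref{energy}, $\int_{\mathcal B}r^2dr\le C$. On any set,
\[
\nu\iint|d|\,r^2dr\,dt\le C\Big(\nu\iint\theta\,r^2dr\,dt\Big)^{1/2}.
\]
Outside $\mathcal B$ this is $o(1)$, since $\theta\le C(1+e)$ there. On $\mathcal B$ it is bounded, by Eq.~\eqref{hot}. Viscosity therefore lowers $\mathcal M(T)$ by at most $Ck+o(1)$.

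The entropy integral equals $\Sigma(r_c)+\int\Sigma\,\Omega'dr$, where $\Sigma(r)=\int_r\rho\sigma r'^2dr'$ includes the cutoff. By Eqs.~\eqref{NS} and \eqref{Qh}, $\Sigma(r_c)\ge\Sigma_0-o(1)$, where $\Sigma_0>0$ is its initial value. Likewise, for $x\ge x_*$, $\Sigma$ lies in $[0,C]$ up to an error that is $o(1)$ in $L^1(dx)$. With Eq.~\eqref{window}, this gives $|\Sigma|\le C$ everywhere for small $\nu$. Negative values of $\Sigma$ thus contribute $o(1)$ outside $\mathcal B$. On $\mathcal B$ they lower $\mathcal M(T)$ by at most
\[
Ck^2\int_0^T\max_{r\le r_f}\frac{e^{-kt}\Omega}{r^2}\,dt
\le Ck^2\int_0^\infty\big[e^{-kt/2}+(1+t)^{-2}\big]dt\le Ck .
\]
Altogether $\mathcal M(T)\ge\Sigma_0(1-e^{-kT})-Ck-o(1)$. Fix $k<1/8$ so small that $\mathcal M(T)\ge\Sigma_0/2$ for large $T$ and then small $\nu$.

The region $x<T/2$ makes an exponentially small contribution to $\mathcal M(T)$. Beyond it, $r\Omega$ and $r\Omega'/k$ both equal $c_ke^{kr}[1+\order{1/T}]$, with $c_k>0$. Put $x_f=r_f(T)+1$. Equations~\eqref{small} and \eqref{Fx} give
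\[
\mathcal M(T)=-c_k\int_{T/2}^{x_f}e^{k(x-T)}(F_x+x\sigma)\,dx+\order{T^{2k-1/2}}+o(1).
\]
The term with $\sigma$ is $\order{T^{2k-1}}$, since $|\Sigma|\le C$. Integrating the other by parts, we find a point $x_0\in[T/2,x_f]$ with $F(x_0,T)-F(x_f,T)\ge cT^{-2k}$.

By Eq.~\eqref{front}, $F(x_f,T)=F(2T,T)+o(1)$. By Eq.~\eqref{ray}, this is at least $-CT^{-1/4}-o(1)$. Along the ray with $\omega=0$ from $(x_0,T)$ we therefore have
\[
F\ge cT^{-2k}-CT^{-1/4}-o(1)\qquad(t\le R_\nu).
\]
Because $2k<1/4$, one large $T$ makes this exceed a positive constant $2A_-$. For large $R_m$ the ray reaches $R_m$ before the time $2R_m$. This completes the proof of Eq.~\eqref{Ta}.

\subsection{Diffusion of the pulse}

To prove Eq.~\eqref{Tc}, we test Eq.~\eqref{transport} with the solution of
\[
\dot\varphi\pm\varphi_x+\alpha\nu\varphi_{xx}=0,\qquad\varphi(x,R)=X^{-1}\psi\big((x-R)/X\big).
\]
For the lower sign we use $0\le t\le R$. The upper sign is needed only if $R>R_\nu$, and then we use $R_\nu\le t\le R$.

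Cut $\varphi$ off at a distance $\ln^2R$ from the line $x=R\pm(t-R)$. Its tails there are smaller than any power of $1/R$, while $|F^\pm|\le CR^2$ by Eqs.~\eqref{Fdot} and \eqref{modulus}. The cutoff is thus harmless. In the remaining strip $x\ge R/\ln^CR$. We call a quantity negligible if it is $\order{R^{-1/2}\ln^CR}$. The remainders in Eq.~\eqref{transport} make negligible contributions, by Eqs.~\eqref{window} and \eqref{Qh}.

Over the strip, Eqs.~\eqref{energy} and \eqref{Qh} give
\begin{equation}
\iint x\,(Q+\bar e+\nu|d|+|j|)\,dx\,dt\le\ln^CR .
\label{strip}
\end{equation}
In the dissipative terms we may therefore replace $\lambda$ by one. Put $\vartheta=\min(\theta,2)-1$, so that $\nu\chi\vartheta_x=(v/\lambda)\,j\,1_{\theta<2}$. For all states,
\[
(1-v1_{\theta<2})^2p\le C(Q+\bar e).
\]
By Cauchy-Schwarz we may then replace $j$ by $\nu\chi\vartheta_x$. After integration by parts, the dissipative terms become $\nu\iint\varphi_x\,x(\chi\vartheta-\ln v)\,dx\,dt$, up to negligible terms. For all states,
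\[
\chi\vartheta-\ln v=\alpha(\tilde p\pm u)+\alpha(\tilde p\mp u)+(\chi-1)\sigma+\order{\bar e}.
\]

By Eq.~\eqref{Fx}, the first term yields $\alpha\nu\iint\varphi_{xx}F^\pm$, which cancels against the equation for $\varphi$. By Eqs.~\eqref{PhiS} and \eqref{strip}, we may replace $\tilde p\mp u$ by $\dot\Phi\pm\Phi_x$, and $\sigma$ by $\mp(\dot S\pm S_x)$. Another integration by parts and Eq.~\eqref{small} bound these two terms by $\nu R^{1/2}\ln^CR$, which is negligible. The term $\order{\bar e}$ is negligible by Eq.~\eqref{strip}.

Thus the change in $\int\varphi F^\pm dx$ is $\pm\iint\varphi xQ\,dx\,dt$ plus a negligible amount. Since $|\varphi|\le C/X$, Eq.~\eqref{Qh} bounds this by $C/X$ for each octave of $x$ that the strip crosses. The incoming strip crosses a bounded number of octaves and the outgoing one $\order{\ln\ln R}$. Both changes tend to zero as $R\to\infty$.

The average of $F^-$ vanishes at $t=0$, so it is small at $t=R$. The average of $F$ at $t=R$ is close to the average of $\mathcal G*F$ taken at $t=R_\nu$. There we use Eq.~\eqref{Tb} with a larger $M$ and a smaller $\eta$, Eq.~\eqref{tails} for the tails, and $\ln R_\nu/\ln R\to1$. The result is the average of $2\,\mathcal G*W$. If $R\le R_\nu$, the same conclusion follows directly from Eq.~\eqref{Tb}, because the variance of $\mathcal G$ tends to zero. Finally, Eq.~\eqref{PhiS} gives
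\[
I=\tfrac12(F-F^-)+\nu x\ln v+\order{1/R},
\]
and the average of $\nu x\ln v$ is negligible. This proves Eq.~\eqref{Tc} and the theorem.

\subsection{The width of the overpressure layer}
\label{sec:width}

Define $\ell$ as the leading edge of the region where $W>0$. It is the distance by which the limiting pulse runs ahead of sound. By Eqs.~\eqref{defW} and \eqref{Ta}, for every $R$ in the theorem,
\begin{equation}
\sqrt{(\gamma+1)A_-\ln R}-2R_m\le\ell\le\sqrt{(\gamma+1)A_+\ln R}.
\label{twosided}
\end{equation}
When $\nu R\ll\ln R$, the Gaussian is much narrower than $\ell$, and $W$ is the profile of the impulse itself. This is Eq.~\eqref{LW}.

To find the coefficient, let $\bar A(T)=\max_{t'\le T}A_m(t')$ and $A=\bar A(X)$. Suppose that $\eta$ is small and
\begin{equation}
\bar A(X/\eta)-\bar A(\eta X)\le\eta .
\label{quiet}
\end{equation}
Times $t'>X/\eta$ cannot compete in Eq.~\eqref{defW}, and the value $A-\eta$ is already reached at some $t'\le\eta X$. Hence $W\le A+\eta$ for $-MX\le\Delta\le0$, and
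\begin{equation}
W(\Delta)=\Big[A-\frac{\Delta^2}{(\gamma+1)\ln R}\Big]_++\order\eta\qquad(\Delta\ge0).
\label{parabola}
\end{equation}
The impulse thus rises from zero to its peak $A$ over the distance $\sqrt{(\gamma+1)A\ln R}$, which is Eq.~\eqref{main}. The time derivative of this profile is the familiar triangular pulse, with fractional overpressure $2\gamma\ell/[(\gamma+1)R\ln R]$ at the front.

Condition~\eqref{quiet} can fail only if the core emits a later, stronger pulse. The function $\bar A$ is monotone and bounded, so the integral of the left side of Eq.~\eqref{quiet} over $\ln X$ is at most $2A_+\ln(1/\eta)$. The exceptional values of $\ln\ln R$ therefore have total length at most $4A_+\eta^{-1}\ln(1/\eta)$, however small $\nu$ is.

There are no exceptions if we let $\nu\to0$ first. Take tolerances $\eta\to0$ with their matching radii. By Helly's theorem, any sequence $\nu\to0$ has a subsequence along which each $\bar A$ converges to a bounded monotone function. Condition~\eqref{quiet} then holds, in the limit, for all large $R$. By Eq.~\eqref{Tb} at $\Delta=0$, the final values of these functions form a Cauchy sequence. Its limit $A\in[A_-,A_+]$ satisfies, along the subsequence,
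\begin{equation}
\lim_{R\to\infty}\ \limsup_{\nu\to0}\ \max_{0\le\Delta\le MX}
\left|\tfrac12F(R+\Delta,R)-\Big[A-\frac{\Delta^2}{(\gamma+1)\ln R}\Big]_+\right|=0 .
\end{equation}

The condition $\nu R\ll\ln R$ is sharp. Let $\nu\to0$ and $R\to\infty$ with $\nu R/\ln R$ tending to a positive number. As functions of $\Delta/X$, the profiles $W$ are locally uniformly Lipschitz and grow at most quadratically. A subsequence converges, and its limit is at least $A_-$ at the origin. By Eq.~\eqref{Tc}, the impulse tends to a Gaussian convolution of this limit. That is a nonzero analytic function, so it vanishes on no interval, and the front of Eq.~\eqref{parabola} has disappeared.

\section{Consequences for video analysis}
\label{video}

Reference~\onlinecite{Beirut} fits $\ell$ to a linear function of $\sqrt{\ln R}$ with a free slope. Asymptotically that slope is $[(\gamma+1)RI_+/(\rho_0c_0)]^{1/2}$, as Whitham's area rule~\cite{Whitham} predicts. One distant pressure record would therefore fix it independently of the film.

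In ordinary units, Eq.~\eqref{Tc} smooths the pulse over a length $\sqrt{\delta R/c_0}$, where $\delta$ is the diffusivity of sound. For air, $\delta\approx4\times10^{-5}\,\mathrm{m^2/s}$, and this length is about a centimeter at one kilometer. A pixel in the footage covers about two meters, so viscous smoothing of the pulse is invisible there.

We have not reanalyzed the videos. The theorem is asymptotic and gives no numerical error bound at the filmed distances. It controls the impulse, not the pointwise pressure. It also leaves out the ground, condensation, molecular relaxation, and the temperature dependence of viscosity.

\section{Pedagogical aspects of the analysis}
\label{pedagogy}

Equation~\eqref{defW} can be explored with pencil and paper. Students hang a downward parabola from each point of a recorded impulse and draw the upper envelope. As the parabolas widen, corners form and merge; these are the shocks. In the end only the highest point of the record shapes the front, which explains why different explosions look alike from afar. Smoothing the envelope with a Gaussian then shows how the front is lost.

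\section{Conclusion}

For a spherical explosion of any strength in the gas considered here, the Landau-Whitham law follows from the equations of motion, with no assumption that the wave has become weak or taken a special shape. Its coefficient is positive and bounded, uniformly in the viscosity. The law gives way to diffusion when $\nu R$ becomes comparable to $\ln R$, and Eq.~\eqref{Tc} describes the transition.

It remains to rule out late pulses from the core, which would remove the exceptional distances in Sec.~\ref{sec:width}, and to treat strong explosions without spherical symmetry.

\end{document}
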